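\documentclass[pra,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\bk}{{\bf k}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\br}{{\bf r}}
\newcommand{\bs}{{\bf s}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\BJ}{{\cal J}}

\begin{document}

\title{Time-of-flight holography to reconstruct antiferromagnetic correlations of arbitrary states of fermionic atoms in an optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the spin correlations of fermionic atoms in an optical lattice can be reconstructed exactly from averaged time-of-flight (TOF) images.
One spin component hops freely, while the other is returned to its initial sites by an echo and then acts as a mask through a Feshbach resonance.
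For any initial state, four averaged images form a hologram that gives the opposite-spin correlation function at all distances, and four more separate spin from charge.
Antiferromagnetic long-range order appears as fringes whose amplitude tends to the squared staggered magnetization.
The hopping time scales optimally with the range of the correlations, and the number of shots does not grow with the system size.
With quadratic phase imprints, the same readout gives the full translation-averaged two-particle density matrix of opposite spins, including $d$-wave pair correlations.
\end{abstract}

\maketitle

Fermionic atoms in optical lattices now realize the Hubbard model at temperatures where antiferromagnetic (AF) correlations extend over many sites \cite{Mazurenko,Shao}.
These correlations are measured by site-resolved microscopy \cite{Mazurenko}, by Bragg scattering of light \cite{Hart,Shao}, or from spin fluctuations after a spiral has been imprinted \cite{Wurz}.
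They are also contained in the noise of time-of-flight (TOF) images \cite{Altman}.
Other methods need only a mean atom number, but use a superlattice to bring two atoms onto one site.
These address neighboring atoms \cite{Greif} or, with a moving superlattice, one chosen separation per setting \cite{Pedersen,Kiefer}.
The averaged TOF image is the simplest probe, but it is a one-body quantity.
Inaba and Yamashita proposed to make it sensitive to AF order by a sudden change of the interaction, and their mean-field simulations gave oscillating images for the AF state only \cite{Inaba}.
That calculation could not treat a paramagnetic Mott insulator, and a paramagnetic metal was later shown to oscillate as well after an interaction quench in a deep lattice \cite{Iyer}.
An exact relation between averaged images and magnetic correlations is therefore desirable.

In this paper, we derive such a relation for a sequence that adds field gradient pulses and free hopping to the tools of Ref.~\cite{Inaba}.
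It holds for every many-body state, and gives the spin correlation function at all distances from the same few images.
It requires no superlattice, no site resolution, and no analysis of noise.
To our knowledge, no earlier method does this with averaged TOF images.
The geometry is borrowed from internal-source holography, where waves emitted by an atom in a solid scatter off its neighbors \cite{Szoke,Timmermans}, and we remove the twin image by phase shifting as in optics \cite{Yamaguchi}.
In cold gases, the idea of pinning one component while moving the other appears in Ref.~\cite{Pedersen}, and one component has been diffracted from another \cite{Gadway}.
After deriving the reconstruction formula, we discuss long-range order, the cost of the measurement, and the extension to pairing.

We consider $N$ atoms with two hyperfine states $\sigma=\up,\dn$ in the lowest band of a $d$-dimensional hypercubic lattice, and set $\hbar$ and the lattice constant to one.
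During the measurement the Hamiltonian is
\begin{eqnarray}
{\cal H}&=&-J\sum_{\langle\bx\by\rangle\sigma}
(c^\dag_{\bx\sigma}c_{\by\sigma}+{\rm H.c.})
+U\sum_\bx n_{\bx\up}n_{\bx\dn}\nonumber\\
&&+\sum_{\bx\sigma}V_{\bx\sigma}n_{\bx\sigma},
\label{eq_model}
\end{eqnarray}
where $c_{\bx\sigma}$ annihilates an atom at site $\bx$ and $n_{\bx\sigma}=c^\dag_{\bx\sigma}c_{\bx\sigma}$.
The lattice depth controls $J$, and a Feshbach resonance controls $U$.
We call the lattice frozen when $J=0$.
A gradient pulse in the frozen lattice acts as $c_{\bx\sigma}\to e^{i\bq_\sigma\cdot\bx}c_{\bx\sigma}$, which we call a kick by $\bq_\sigma$.
For $U=V=0$, the dispersion is $\epsilon_\bk=-2J\sum_a\cos k_a$, and the propagator is
\begin{equation}
G_t(\br)=\int_\bk e^{i\bk\cdot\br-it\epsilon_\bk}
=\prod_{a=1}^d i^{r_a}\BJ_{r_a}(2Jt).
\label{eq_G}
\end{equation}
Here, $\int_\bk$ is the average over the Brillouin zone (BZ) and $\BJ_n$ is a Bessel function.
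We also write $\bQ=(\pi,\dots,\pi)$ and $|\br|=\max_a|r_a|$.

The initial state is an arbitrary density matrix of atoms on finitely many sites.
It may be trapped, doped, spin imbalanced, or out of equilibrium.
We first aim at the correlation function
\begin{equation}
C(\br)=\frac1N\sum_\by\langle n_{\by\up}n_{\by+\br\dn}\rangle .
\label{eq_C}
\end{equation}
A TOF image is taken to record the quasimomenta of the $\up$ atoms.
With the interaction and the trap off, these are conserved while the lattice is ramped down, and matter-wave focusing removes the effect of a finite expansion time \cite{Murthy}.
We denote the distribution, averaged over shots and divided by $N$, by $I(\bk)$.

The sequence is as follows:
(i) freeze the lattice, set $U=0$, remove the confinement along the lattice, and apply a kick $\bq$ drawn uniformly from the BZ in each shot;
(ii) let the atoms hop for a time $t/2$, kick only the $\dn$ atoms by $\bQ$, and let the atoms hop for another $t/2$;
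(iii) freeze the lattice and apply one of four operations;
(iv) release the atoms with $U=0$ and image the $\up$ component.
The first operation in step (iii) is to do nothing, and gives the image $I_0$.
The next two are interaction pulses with $\theta=\int U\,dt'=\pm\pi/2$ modulo $2\pi$, and give $I_\pm$.
The last is a Feshbach sweep that binds every doubly occupied site into a molecule \cite{Stoferle}, which is not imaged, and gives $I_{\rm m}$.
The value of $\bq$ need not be recorded.

We begin the derivation with step (iii), using the Heisenberg picture.
Each of the four operations replaces $c^\dag_{\bx\up}c_{\by\up}$ by $\tilde c^\dag_{\bx}\tilde c_{\by}$, where
\begin{equation}
\tilde c_\bx=c_{\bx\up}(1+\zeta n_{\bx\dn}).
\label{eq_mask}
\end{equation}
An interaction pulse multiplies $c_{\bx\up}$ by $e^{-i\theta n_{\bx\dn}}$, so that $\zeta=e^{-i\theta}-1=-1\mp i$.
The sweep has the Kraus operators $K_0=1-n_\up n_\dn$ and $K_1=c_\dn c_\up$ on each site.
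They are even, and thus commute with operators on other sites.
The map $O\to\sum_jK_j^\dag OK_j$ sends $c_\up$ to $c_\up(1-n_\dn)$ and $n_\up$ to $n_\up(1-n_\dn)$.
Hence $\zeta=-1$ for the sweep, including the case $\bx=\by$.
The $\dn$ atoms therefore form a phase mask or an absorbing mask for the $\up$ atoms.

Let $c_{\bx\sigma}(t)$ be the operators at the end of step (ii), and define the reference and scattered waves
\begin{equation}
a_\bk=\sum_\bx e^{-i\bk\cdot\bx}c_{\bx\up}(t),\quad
b_\bk=\sum_\bx e^{-i\bk\cdot\bx}c_{\bx\up}(t)n_{\bx\dn}(t).
\nonumber
\end{equation}
With a bar denoting the average over $\bq$, we set $h(\bk)=\overline{\langle a^\dag_\bk b_\bk\rangle}/N$ and $B(\bk)=\overline{\langle b^\dag_\bk b_\bk\rangle}/N$.
Equation~(\ref{eq_mask}) gives $I=I_0+2\,{\rm Re}(\zeta h)+|\zeta|^2B$, that is,
\begin{eqnarray}
I_\pm&=&I_0-2\,{\rm Re}\,h\pm2\,{\rm Im}\,h+2B,\nonumber\\
I_{\rm m}&=&I_0-2\,{\rm Re}\,h+B.\nonumber
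\end{eqnarray}
The three-body term $B$ cancels in the combination
\begin{equation}
h=\frac12I_0+\frac{1+i}{4}I_++\frac{1-i}{4}I_--I_{\rm m},
\label{eq_four}
\end{equation}
which we call the hologram.
The absorbing mask is needed here, since pulses alone satisfy $|\zeta|^2=-2\,{\rm Re}\,\zeta$ and cannot separate ${\rm Re}\,h$ from $B$.

Next, we evaluate $h$.
The kick in step (ii) is the one-particle operator $Z=e^{i\bQ\cdot\bx}$, which reverses the sign of the hopping matrix $\hat\epsilon$ \cite{Cucchietti}.
Thus $e^{-it\hat\epsilon/2}Ze^{-it\hat\epsilon/2}=Z$, and $n_{\bx\dn}(t)=n_{\bx\dn}$ as an operator identity.
The $\up$ atoms propagate for the full time, so that
\begin{eqnarray}
a^\dag_\bk&=&e^{it\epsilon_\bk}\sum_\by e^{i(\bk-\bq)\cdot\by}c^\dag_{\by\up},\nonumber\\
b_\bk&=&\sum_{\bx\by'}e^{-i\bk\cdot\bx+i\bq\cdot\by'}
G_t(\bx-\by')c_{\by'\up}n_{\bx\dn}.\nonumber
\end{eqnarray}
The average of $e^{i\bq\cdot(\by'-\by)}$ over $\bq$ is $\delta_{\by\by'}$.
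Putting $\br=\bx-\by$, we obtain
\begin{equation}
h(\bk)=e^{it\epsilon_\bk}\sum_\br e^{-i\bk\cdot\br}G_t(\br)C(\br),
\label{eq_holo}
\end{equation}
and one Fourier transform gives our main result,
\begin{equation}
G_t(\br)\,C(\br)=\int_\bk e^{i\bk\cdot\br-it\epsilon_\bk}h(\bk).
\label{eq_main}
\end{equation}
Except at the discrete times where $G_t(\br)$ vanishes, this determines $C(\br)$ for every $\br$ from the same four images.
We have used neither a factorization of correlation functions nor an expansion in the scattering strength.
The random kick makes each $\up$ atom an independent point source, and the hologram records the $\dn$ atoms around it.

To separate spin from charge, we introduce $n_\bx=n_{\bx\up}+n_{\bx\dn}$ and $S^z_\bx=(n_{\bx\up}-n_{\bx\dn})/2$.
We define their correlation functions $C_n$ and $C_s$ as in Eq.~(\ref{eq_C}).
Then
\begin{equation}
\tfrac12[C(\br)+C(-\br)]=\tfrac14C_n(\br)-C_s(\br).
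\label{eq_split}
\end{equation}
We record four more images, starting in the frozen lattice with a uniformly random kick $\bp$ of the $\dn$ atoms and a $\pi/2$ radio-frequency pulse of uniformly random phase $\phi$.
This is a randomized form of the spiral of Ref.~\cite{Wurz}.
It leaves $n_\bx$ unchanged, and replaces $S^z_\bx$ by $\frac12(e^{i\bp\cdot\bx+i\phi}c^\dag_{\bx\up}c_{\bx\dn}+{\rm H.c.})$.
For $\bx\neq\by$, every term of $S^z_\bx S^z_\by$ then vanishes on averaging over $\phi$ or $\bp$.
If $C'$ is the function reconstructed from these images, Eq.~(\ref{eq_split}) gives
\begin{equation}
C_s(\br)=\tfrac12[C'(\br)+C'(-\br)-C(\br)-C(-\br)]
\label{eq_spin}
\end{equation}
for $\br\neq0$.
The remaining value is $C_s(0)=\frac14-\frac12C(0)$.
The spin correlation function is thus determined at any filling, and an initial spin rotation selects any other spin component.

We now discuss AF long-range order.
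For a homogeneous system we normalize per site instead of per atom.
Since $G_t$ is absolutely summable, Eq.~(\ref{eq_holo}) passes to the thermodynamic limit.
As an example, the uniform half-filled mean-field state with magnetization $m$ along $z$ has $C(\br)=\frac14-m^2e^{i\bQ\cdot\br}$.
Using $\epsilon_{\bk+\bQ}=-\epsilon_\bk$, we find $h=\frac14-m^2e^{2it\epsilon_\bk}$, and so
\begin{equation}
I_+(\bk)-I_-(\bk)=-4m^2\sin(2t\epsilon_\bk).
\label{eq_fringe}
\end{equation}
The images show fringes along the contours of constant band energy.
For the value $m\sim0.3$ of Ref.~\cite{Inaba}, their amplitude is $0.36$, to be compared with $I_0=1/2$.

For a general state, we define the fringe amplitude by $F(t)=-\int_\bk e^{-2it\epsilon_\bk}h(\bk)$.
From Eq.~(\ref{eq_holo}) and $G_t(\br)G_t(-\br)=e^{i\bQ\cdot\br}|G_t(\br)|^2$, we have
\begin{equation}
F(t)=\sum_\br|G_t(\br)|^2e^{i\bQ\cdot\br}
\left[C_s(\br)-\tfrac14C_n(\br)\right].
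\label{eq_F}
\end{equation}
This is the staggered correlation averaged with the probability distribution $|G_t|^2$, which extends to $|\br|\simeq2Jt$.
In a translation-invariant state, $C_s$ and $C_n/4$ are the Fourier transforms of positive measures $\mu_s$ and $\mu_c$ on the BZ.
Their masses add up to $\langle n_\bx\rangle/2\le1$.
The addition theorem \cite{Watson}
\begin{equation}
\sum_n\BJ_n(z)\BJ_n(z')e^{inp}=\BJ_0(|z'-ze^{ip}|)
\label{eq_graf}
\end{equation}
turns Eq.~(\ref{eq_F}) into the integral of $\prod_a\BJ_0[4Jt\cos(p_a/2)]$ with respect to $\mu_s-\mu_c$.
This product is bounded by one, equals one at $\bp=\bQ$, and tends to zero elsewhere.
Dominated convergence gives
\begin{equation}
\lim_{t\to\infty}F(t)=m^2-m_c^2 .
\label{eq_limit}
\end{equation}
Here, $m^2=\mu_s(\{\bQ\})$ is the usual order parameter, namely the limit of $|\Omega|^{-2}\langle(\sum_{\bx\in\Omega}e^{i\bQ\cdot\bx}S^z_\bx)^2\rangle$ over growing cubes $\Omega$.
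The term $m_c^2=\mu_c(\{\bQ\})$ measures checkerboard charge order, if any.
It is removed by subtracting the amplitude obtained from $C'$, by Eq.~(\ref{eq_spin}) and $G_t(0)\to0$.
The resulting limit vanishes for every state without AF long-range order, including the paramagnetic Mott insulator.
It remains positive when the direction of the order is random from shot to shot, an isotropic distribution reducing it by a factor of three.

The two images $I_\pm$ already suffice to obtain the limit (\ref{eq_limit}).
Since $I_+-I_-=4\,{\rm Im}\,h$,
\begin{equation}
-\frac12\int_\bk\sin(2t\epsilon_\bk)(I_+-I_-)
=F(t)+{\rm Re}\int_\bk e^{2it\epsilon_\bk}h .
\label{eq_two}
\end{equation}
The last integral is $\sum_\br G_t(\br)G_{3t}^*(\br)C(\br)$.
By Eq.~(\ref{eq_graf}), it is the integral of $\prod_a\BJ_0(2Jt|3-e^{ip_a}|)$ with respect to $\mu_c-\mu_s$.
Because $|\BJ_0(z)|\le\sqrt{2/(\pi z)}$ and $|3-e^{ip}|\ge2$, its modulus is at most $(2\pi Jt)^{-d/2}$ for every such state.

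Here we estimate the cost of reconstructing $C(\br)$ for all $|\br|\le R$.
We first show that a few hopping times avoid the zeros of $G_t$.
Let $n_1,\dots,n_\nu$ be integers with $|n_i|\le R$, and let $z_j=2R+j\pi/(2\nu)$ for $j=0,\dots,\nu$.
Then, for $R$ above a constant depending only on $\nu$,
\begin{equation}
\max_j\prod_{i=1}^\nu|\BJ_{n_i}(z_j)|\ge c_\nu R^{-\nu/2},
\label{eq_bessel}
\end{equation}
with $c_\nu>0$.
To prove this, we use the Debye formula \cite{Watson}, which holds uniformly for $0\le n\le z/2$,
\begin{equation}
\BJ_n(z)=\sqrt{2/\pi}\,(z^2-n^2)^{-1/4}[\cos\chi_n(z)+O(1/z)].
\nonumber
\end{equation}
The phase is $\chi_n=\sqrt{z^2-n^2}-n\arccos(n/z)-\pi/4$, and its derivative $\sqrt{1-n^2/z^2}$ lies in $[\sqrt3/2,1]$.
For fixed $n$, the values $\chi_n(z_j)$ are therefore spaced by more than $\pi/(4\nu)$ and span at most $\pi/2$.
At most one of them lies within $\pi/(8\nu)$ of a zero of the cosine.
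Each of the $\nu$ orders thus excludes at most one of the $\nu+1$ values of $j$, and a remaining value satisfies Eq.~(\ref{eq_bessel}).

Taking $\nu=d$, we see that $d+1$ times $t_j=z_j/(2J)$, all close to $R/J$, provide a weight $|G_{t_j}(\br)|\ge c_dR^{-d/2}$ for each $|\br|\le R$.
In one shot with detected quasimomenta $\bk_l$, the quantity $N^{-1}\sum_lf(\bk_l)$ is an unbiased estimate of $\int_\bk fI$.
For $f=e^{i\bk\cdot\br-it\epsilon_\bk}$, its modulus is at most one.
By Hoeffding's inequality \cite{Hoeffding}, the mean of $M$ shots has an error above $\xi$ with probability at most $4e^{-M\xi^2/4}$.
The moduli of the coefficients in Eq.~(\ref{eq_four}) add up to less than 3, so we choose $\xi=\eta c_dR^{-d/2}/3$.
A union bound over $\br$ and the images shows that
\begin{equation}
M=O\!\left[R^d\eta^{-2}\ln(R/\delta)\right]
\label{eq_shots}
\end{equation}
shots give all these $C(\br)$ to accuracy $\eta$, with failure probability at most $\delta$.
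The constant depends only on $d$, and not on $N$ or on the state.
The amplitude $F(t)$ involves no division by $G_t$, and needs only $O[\eta^{-2}\ln(1/\delta)]$ shots at any $t$.
These are worst-case bounds, which ignore self-averaging over the cloud.

A hopping time proportional to $R$ cannot be avoided.
Consider any sequence of nearest-neighbor hopping and on-site terms, with or without a final sweep, and let $\Lambda=\int|J|\,dt'$.
We use the Lieb-Robinson bound for fermions \cite{LR,NSY}, from which on-site terms drop out in the interaction picture.
It states that an evolved single-site operator of unit norm differs by at most $\Delta_\ell=Ke^{v\Lambda-\ell}$ from an operator of the same parity and norm supported within distance $\ell$.
The constants $K$ and $v$ depend only on $d$.
Now group the sites of a large periodic lattice into pairs $\{\bx,\bx+\br\}$, with one atom per site.
In one state the spins of each pair are parallel, and in a second state they are antiparallel.
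Each pair is flipped along $z$ independently with probability $1/2$.
These states have $C_s(\br)=\pm1/8$, but agree on every region of diameter below $|\br|$.

Choose the largest integer $\ell$ with $4\ell<|\br|$, and replace both operators in the final $\langle c^\dag_{\bx\sigma}c_{\by\sigma}\rangle$ by their local approximations.
If $|\bx-\by|\le2\ell$, the product is supported in a region where the two states agree.
Otherwise it consists of two odd operators with disjoint supports.
Its expectation value is then zero in both states, since every site has a definite atom number.
Thus every Fourier coefficient of the two averaged images differs by at most $4\Delta_\ell$.
The signal is exponentially small in $|\br|$ when $\Lambda$ is below a fixed fraction of $|\br|/v$, whereas our sequence obtains a signal of order $R^{-d/2}$ with $\Lambda=R+O(1)$.

The same argument applies to a N\'eel state with a random overall sign, compared with one whose sign is drawn independently in randomly offset cubes of side $L$.
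They have $m^2=1/4$ and $m^2=0$, respectively.
A region of diameter $4\ell$ meets a domain wall with probability at most $4d\ell/L$.
The Fourier coefficients of their images therefore differ by at most $8d\ell/L+4\Delta_\ell$, which is arbitrarily small for large $\ell$ and $L$.
Within the single-band model, an oscillation in a sequence of fixed duration, such as that of Ref.~\cite{Inaba}, cannot by itself establish long-range order.
The limit $t\to\infty$ in Eq.~(\ref{eq_limit}) is necessary.

Next, we extend the method to the two-particle density matrix
\begin{equation}
\Gamma(\bu,\bw,\bs)=\frac1N\sum_\by
\langle c^\dag_{\by\up}c_{\by-\bu\up}
c^\dag_{\by+\bs\dn}c_{\by+\bs-\bw\dn}\rangle .
\label{eq_Gamma}
\end{equation}
The correlation between singlet pairs on bonds ${\bf e}$ and ${\bf e}'$ is a linear combination of elements such as $\Gamma(\bu,\bu+{\bf e}-{\bf e}',{\bf e})$.
Hence $\Gamma$ contains the $d$-wave pair correlation, including its sign.
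Existing proposals for this quantity measure density correlations, either in TOF noise \cite{Kitagawa} or with site resolution \cite{Naldesi,Mark,Weitenberg}.
In the spirit of the randomized measurements of Ref.~\cite{Naldesi}, we isolate one element by recorded random phases, but we still use only images that are averaged linearly over shots.

We omit the kick in step (ii), and replace the kick in step (i) by $c_{\bx\sigma}\to e^{i\varphi_\sigma(\bx)}c_{\bx\sigma}$, with $\varphi_\sigma=\bq_\sigma\cdot\bx+\bx^TA_\sigma\bx$.
This requires pulses of a spin-dependent harmonic potential.
Equation~(\ref{eq_four}) remains valid for fixed phases.
Let $Y(\br)$ be the right-hand side of Eq.~(\ref{eq_main}).
The integral over $\bk$ sets $\bx=\by+\br$ in $a^\dag_\bk b_\bk$, and expanding the three remaining evolved operators gives
\begin{eqnarray}
Y(\br)&=&\frac1N\sum_{\by\bu\bw\bs}e^{i\Theta}
G_t(\br+\bu)G_t^*(\br-\bs)G_t(\br-\bs+\bw)\nonumber\\
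&&\times\langle c^\dag_{\by\up}c_{\by-\bu\up}
c^\dag_{\by+\bs\dn}c_{\by+\bs-\bw\dn}\rangle,\nonumber\\
\Theta&=&-\bq_\up\cdot\bu-\bq_\dn\cdot\bw+(\bu-2\by)^TA_\up\bu\nonumber\\
&&+(\bw-2\by-2\bs)^TA_\dn\bw .
\label{eq_Y}
\end{eqnarray}
Fix a target $(\bu_0,\bw_0,\bs_0)$ with $\bu_0,\bw_0\neq0$.
In each shot, draw $\bq_\up$, $\bq_\dn$, and a third vector $\bp$ independently and uniformly from the BZ.
Choose symmetric matrices, depending on $\bp$ only, with $2A_\up\bu_0=-\bp$ and $2A_\dn\bw_0=\bp$.
They exist because a unit vector ${\bf e}$ is mapped to any $\bv$ by $\bv{\bf e}^T+{\bf e}\bv^T-(\bv\cdot{\bf e}){\bf e}{\bf e}^T$.
We weight each image by $e^{i\Phi}$, where
\begin{equation}
\Phi=\bq_\up\cdot\bu_0+\bq_\dn\cdot\bw_0
+\bp\cdot\left[\bs_0+\tfrac12(\bu_0-\bw_0)\right].
\nonumber
\end{equation}
The averages over $\bq_\up$ and $\bq_\dn$ select $\bu=\bu_0$ and $\bw=\bw_0$.
For these values $\by$ cancels from $\Theta$, and $\Theta+\Phi=\bp\cdot(\bs_0-\bs)$.
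The average over $\bp$ then selects $\bs=\bs_0$, and we obtain
\begin{eqnarray}
\overline{e^{i\Phi}Y(\bs_0)}&=&G_t(\bs_0+\bu_0)G_t^*(0)G_t(\bw_0)\nonumber\\
&&\times\Gamma(\bu_0,\bw_0,\bs_0).
\label{eq_rdm}
\end{eqnarray}
If $\bw_0=0$, the original sequence with the weight $e^{i\bq\cdot\bu_0}$ gives $G_t(\bs_0+\bu_0)\Gamma(\bu_0,0,\bs_0)$ in the same way.
If $\bu_0=0$, we exchange the roles of the two components.
For arguments bounded by $R$, we apply Eq.~(\ref{eq_bessel}) with $\nu=3d$ and range $2R$.
Any element of $\Gamma$ is then obtained to accuracy $\eta$ from $O[R^{3d}\eta^{-2}\ln(1/\delta)]$ shots with $t=O(R/J)$, for any state and any $N$.

Finally, we consider imperfections.
Suppose that $U=0$ during the hopping, but that the one-particle propagators differ from the ideal ones by at most $\gamma$ in operator norm.
For $|f|\le1$, we write $\int_\bk fa^\dag_\bk b_\bk=\sum_\bx d^\dag_\bx c_{\bx\up}(t)n_{\bx\dn}(t)$, where $d=\hat f^\dag c_\up(t)$ and $\hat f$ is multiplication by $f(\bk)$.
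Any one-particle operator $T$ satisfies $\sum_\bx\langle(Tc_\up)^\dag_\bx(Tc_\up)_\bx\rangle\le\|T\|^2N$, and $n_{\bx\dn}(t)$ changes by at most $2\gamma$ in norm.
Replacing the three factors one at a time and using the Cauchy-Schwarz inequality, we find that $\int_\bk fh$ changes by at most $4\gamma$, independently of $N$.
This bounds the errors of $F(t)$ and of $G_t(\br)C(\br)$.
A residual potential of peak size $V$ contributes at most $Vt$ to $\gamma$, and a second-neighbor hopping $J'$ along the axes contributes at most $2d|J'|t$.
A flat potential during the hopping, as in Ref.~\cite{Schneider}, is thus the main requirement.

The kick in step (ii) need not be perfectly selective.
If it also shifts the $\up$ atoms by $\bp$, the identity $\cos k+\cos(k-p)=2\cos(p/2)\cos(k-p/2)$ shows that the image is displaced by $\bp/2$ and that $t$ is multiplied by $\cos(p_a/2)$ along each axis.
For a three-dimensional sample, one can keep the hopping along the line of sight frozen.
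The column-integrated images then give the in-plane correlations summed over the layers.
For the $^{40}$K lattice of Ref.~\cite{Inaba}, with wavelength 826\,nm and depth $14$ recoil energies, $1/J$ is between 2 and 3\,ms.
A range of ten sites thus takes about 25\,ms.

In summary, we derived an exact inversion formula that gives the spin correlations of lattice fermions from averaged TOF images, for any state and at all distances.
The interaction-induced signal of Ref.~\cite{Inaba} becomes a hologram, whose fringes measure the AF order parameter without a mean-field approximation.
We proved that the hopping time scales optimally with the range, and that the number of shots is independent of the system size.
We also showed that averaged images determine the pair correlations of any symmetry.
Our results are analytical, and assume the single-band model and a complete molecular sweep; we have not simulated a specific apparatus.
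The signal for a single distance decreases as $R^{-d/2}$, so the method does not replace a microscope where one is available.
The bound for pair correlations is too large to be practical for weak $d$-wave order, and reducing it remains an open problem.

\end{document}
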